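\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\nxt}{\mathit{next}}

\title{Dynamic Binary Search Trees: A Lower Bound of $5/2$\\ and a Tight Additive Gap for Greedy Future}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy Future ($GF$) serves a sequence of queries in a binary search tree and rearranges each search path in favor of the upcoming queries. Its cost is conjectured to be within a constant factor of the offline optimum ($OPT$). Sadeh and Kaplan showed that this factor is at least $2$, and that on $m$ queries to $n$ keys the additive gap between $GF$ and $OPT$ can be $\Omega(m\log\log n)$. Lewenstein recently raised the factor to $\frac94$. We improve both bounds. The competitive ratio of $GF$ is at least $\frac52$, and for every $m\ge n$ the additive gap can be $\Omega(m\log n)$. The second bound is optimal up to a constant factor.
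\end{abstract}

\section{Introduction}

A binary search tree (BST) answers a query by walking from the root to the queried key. If the tree is fixed, the best tree for a given sequence can be found by dynamic programming~\cite{Knuth}. If the tree may be rotated between queries, no efficient way is known to approximate the optimal cost within a constant factor. Sleator and Tarjan~\cite{Splay} conjectured that splay trees achieve a constant factor online, a property called \emph{dynamic optimality}. The best proven competitive ratio is $O(\log\log n)$, first obtained by Tango trees~\cite{Tango}. Splay trees were recently shown to come close to this ratio~\cite{Chmel}.

The other leading candidate is \emph{Greedy Future} ($GF$), due to Lucas~\cite{Lucas} and Munro~\cite{Munro}. It rebuilds the search path so that the keys needed soonest are nearest to the root. Demaine et al.~\cite{Geometry} showed that $GF$ coincides with an online geometric rule, and that an online BST can simulate it with constant-factor overhead. Fox~\cite{Fox} proved that its amortized cost is logarithmic. Guo, Pettie, Skora and Wan~\cite{GPSW} bounded its competitive ratio by $2^{O(\sqrt{\log\log n})}$, and Lewenstein~\cite{LewUpper} improved this to $O(\log\log n)$.

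The known lower bounds are small constants. The first was $\frac43$~\cite{Geometry}. Sadeh and Kaplan~\cite{SK} used recursive sequences on which $GF$ never changes its tree to obtain a ratio of $2$ and an additive gap of $\Omega(m\log\log n)$. Lewenstein~\cite{LewLower} reached $\frac94$ with sequences that sweep back and forth, on which both $GF$ and $OPT$ restructure.

\medskip
\noindent\textbf{Our Contributions:}
\begin{enumerate}
\item We raise the lower bound on the competitive ratio of $GF$ from $\frac94$ to $\frac52$ (Theorem~\ref{thm:mult}). On our sequences $GF$ pays at least $10-\epsilon$ per query on average, and $OPT$ pays at most $4+\epsilon$.

\item We determine the order of the worst-case additive gap. It is $\Theta(m\log n)$, already for $m=n$ (Theorem~\ref{thm:add}). The sequences with gap $\Omega(m\log\log n)$ in~\cite{SK} have superpolynomial length.

\item In~\cite{SK} the cost ratio tends to $1$ as the additive gap grows, and the authors ask whether such a tradeoff is inherent. We show that the ratio can stay arbitrarily close to $\frac54$ when the gap has the largest possible order (Corollary~\ref{cor:tradeoff}).
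\end{enumerate}

We build on Lewenstein's construction~\cite{LewLower}. From it we take the two interleaved sweeps, the offline algorithm that moves its root along a line of keys, and the substitution of smaller instances between shielding keys. The use of extra keys that burden only $GF$, and of recursion to amplify their effect, goes back to~\cite{SK}. Our additive bound is a short new application of the smallest case of Lewenstein's construction.

The multiplicative bound needs a further idea. In~\cite{LewLower} the outer instance ignores what happens inside the substituted ones. We use the fact that they are sweeping too. A query that advances a sweep also touches a key ahead of it that would otherwise be hidden by a tie, so $GF$ pays one more unit per visit while the offline algorithm pays nothing more. (A related gain on monotone visits drives the separation of two lower bounds on $OPT$ by Cao, Qi and Wang~\cite{CQW}.) The difficulty is that the inner sweep eventually turns around. The extra key is then needed at the far end, where querying it is expensive for the offline algorithm. We keep a key ready at each end, and at every turn we exchange their roles using only cheap queries.

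\section{Model}

We follow the model of~\cite{SK}. The keys are $[n]=\{1,\ldots,n\}$, the queries are $X=[x_1,\ldots,x_m]$, and $T_0$ is the initial tree. We write $\lg$ for the binary logarithm and $W^j$ for $j$ consecutive copies of a sequence $W$.

\begin{definition}[Cost]
To serve $x_t$, an algorithm follows the path $P_t$ from the root to $x_t$, and may then perform rotations. It pays $|P_t\cup U_t|$, where $U_t$ is the node set of the smallest subtree that contains the rotated edges. Its total cost is denoted by $\cost(A,X,T_0)$, and $OPT$ is an offline algorithm of minimum total cost.
\end{definition}

Apart from one initial step, our algorithms rotate only edges of the search path, and so they pay its number of nodes. The initial step replaces $T_0$ by a tree of our choice during the first query, at an extra cost of at most $n$. Our results therefore hold also when the touched nodes must form a connected set containing the root, as in~\cite{Geometry,LewLower}.

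\begin{definition}[Competitiveness]
An algorithm $A$ is \emph{$(\alpha,\beta)$-competitive} if $\cost(A,X,T_0)\le\alpha\cdot\cost(OPT,X,T_0)+\beta$ for all $n$, $X$ and $T_0$. Here $\alpha\ge0$ is a constant, and $\beta$ may depend on $n$ and $m$. We call $\alpha$ a \emph{competitive ratio} if $\beta=o(m)$ for every fixed $n$.
\end{definition}

\begin{definition}[Greedy Future]
\label{def:gf}
Let $z_1<\cdots<z_k$ be the keys on the current search path, and let $z_0=-\infty$ and $z_{k+1}=\infty$. Let $\tau(z_i)$ be the time of the next query in $(z_{i-1},z_{i+1})$, or $\infty$ if there is none. $GF$ rearranges the path into a BST in which $\tau$ never decreases from parent to child, and reattaches the hanging subtrees unchanged.
\end{definition}

All our statements hold however $GF$ breaks ties.

\section{Sweeping Sequences and Lower Bounds}

This section proves the following two theorems.

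\begin{theorem}
\label{thm:mult}
For every $\epsilon>0$ there are $n$, a tree $T_0$ and a sequence $W$ such that, for all $j\ge1$ and $m=|W^j|$,
\[
\cost(GF,W^j,T_0)\ge(10-\epsilon)m
\qquad\text{and}\qquad
\cost(OPT,W^j,T_0)\le(4+\epsilon)m+n .
\]
Hence, if $GF$ is $(\alpha,\,bm+o(m))$-competitive for a constant $b$, then $4\alpha+b\ge10$. In particular, every competitive ratio of $GF$ is at least $\frac52$.
\end{theorem}

\begin{theorem}
\label{thm:add}
For all $m\ge n\ge2$ there are a tree $T_0$ and a sequence $X\in[n]^m$ such that
\[
\cost(GF,X,T_0)\ge\cost(OPT,X,T_0)+m\left(\tfrac14\lg n-2\right).
\]
Conversely, for $m\ge n$ the gap is $O(m\lg n)$ for every sequence and every initial tree.
\end{theorem}

The choice of the initial tree is only a convenience; see Appendix~\ref{app:initial}.

\subsection{Tracking \emph{GF} by Heights}

The tree of $GF$ changes constantly on our sequences, so we follow it through the geometric rule of~\cite{Geometry}.

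\begin{definition}[Heights and Rows]
A \emph{profile} assigns a height $h(z)$ to each key $z$. Initial heights are at most $0$, and ties are allowed. A query to $x$ \emph{touches} $z$ if $z$ is the unique highest key in the closed interval between $x$ and $z$. The touched keys form the \emph{row} of the query. After the query at time $t$, every key in its row gets height $t$.
\end{definition}

Equivalently, the query touches $x$ and then scans outwards in each direction, starting with threshold $h(x)$. It touches each key that is strictly above the threshold, and raises the threshold to that key's height.

The next lemma is a form of the equivalence in~\cite{Geometry}; see also~\cite[Appendix A]{LewLower}. We prove it in Appendix~\ref{app:proofs}.

\begin{lemma}
\label{lem:rows}
For every initial profile and every infinite sequence of queries there is a tree $T_0$ with the following property. When $GF$ serves any finite prefix of the sequence from $T_0$, the keys on each search path are exactly the row of that query.
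\end{lemma}

It therefore suffices to count the keys in the rows. We will place small instances inside intervals of a larger one. The \emph{guards} of an interval $I$ are the keys just outside it, of which there are at most two. The \emph{isolated run} of $I$ serves only the queries to $I$, on the keys of $I$ alone, starting from the restriction of the initial profile.

\begin{lemma}
\label{lem:guards}
Suppose that initially each guard of $I$ is at least as high as every key of $I$, and that every query to $I$ before time $t$ touched all the guards. Then:
\begin{enumerate}
\item If $x_t\notin I$, its row is disjoint from $I$.
\item If $x_t\in I$, the part of its row inside $I$ is its row in the isolated run.
\item If $x_t\in I$, it touches a guard $g$ in each of the following cases:
\begin{enumerate}
\item $g$ is strictly higher than every key of $I$;
\item $I$ has been queried before, and $x_t$ lies strictly between $g$ and all the keys of $I$ that the last such query touched.
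\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. By part 1 for earlier times, heights in $I$ have changed only at queries to $I$, and these queries raised the guards as well. So each guard is still at least as high as every key of $I$. A scan from outside meets a guard, or starts at one, before it enters $I$. This gives part 1.

By parts 1 and 2 for earlier times, the heights in $I$ are ordered as in the isolated run, with the same ties. This gives part 2.

Case (a) of part 3 is immediate. In case (b), let $t'$ be the time of the last query to $I$. Then $h(g)\ge t'$. No key of $I$ between $g$ and $x_t$, including $x_t$, was touched at time $t'$ or later. Hence $g$ is strictly higher than all of them.
\end{proof}

With case (a) alone, this is the substitution argument of~\cite[Lemma 5.1]{LewLower}. Case (b) is the source of our additional touch.

\subsection{Sweeps and Recursive Instances}

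\begin{definition}[Sweeping Instance]
\label{def:instance}
A \emph{sweeping instance} consists of an ordered set of keys, an initial profile, a sequence $W$, and a \emph{reference} BST algorithm with its own initial tree. The sequence $W$ is divided into nonempty \emph{sweeps}, alternately called descending and ascending. The first is descending and the last is ascending. When $W$ is repeated indefinitely, the following must hold.
\begin{description}
\item[Progress.] Each query of a descending sweep, except its first, is smaller than all keys in the preceding row. Each query of an ascending sweep, except its first, is larger than all keys in the preceding row.
\item[Reference.] The reference algorithm rotates only edges of the search path. Its root is the largest key initially and after each ascending sweep, and the smallest key after each descending sweep.
\end{description}
\end{definition}

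The instance $M_0$ has a single key, and its sequence consists of two sweeps of one query each. Fix $r\ge2$. From a sweeping instance $M$ we build a new instance $M'$ as follows.

\paragraph{Keys.}
There are $r+1$ \emph{pivots} $a_0<\cdots<a_r$. For $1\le i\le r$, \emph{cell} $i$ lies between $a_{i-1}$ and $a_i$. It contains a copy $I_i$ of the keys of $M$ and the \emph{spacers} $p_i,q_i,u_i,v_i$, in the order
\[
a_{i-1}<p_i<q_i<I_i<u_i<v_i<a_i .
\]
There are two exceptions: $p_1=q_1$ is a single key, and $u_r=v_r$ is a single key. The guards of $I_i$ are $q_i$ and $u_i$. We write $x^{(i)}$ for the copy in $I_i$ of a key $x$ of $M$. The layout is symmetric under the \emph{reflection}
\[
a_i\leftrightarrow a_{r-i},\qquad p_i\leftrightarrow v_{r+1-i},\qquad q_i\leftrightarrow u_{r+1-i},\qquad I_i\leftrightarrow I_{r+1-i}.
\]
The reflection exchanges the copies as whole blocks and does not reverse their contents.

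\paragraph{Queries.}
Table~\ref{tab:rows} defines four \emph{turning sweeps} $S_1,\ldots,S_4$, a \emph{pivot sweep} $P$, and a \emph{copy sweep} $C(x)$ for each key $x$ of $M$. The sequence of $M'$ has one \emph{phase} for each sweep of $M$, in order. The phase for a descending sweep $[y_1,\ldots,y_\rho]$ is
\begin{equation}
\label{eq:phase}
S_1,\ S_2,\ S_3,\ S_4,\ P,\quad C(y_1),\ P,\quad C(y_2),\ P,\quad\ldots,\quad C(y_\rho),\ P .
\end{equation}
The phase for an ascending sweep is the reflection of~\eqref{eq:phase}. For example, its copy sweeps have the form $x^{(r)},\ldots,x^{(1)},a_0$.

Every copy thus receives exactly the sequence of $M$. A phase begins and ends in the direction of the sweep of $M$ that it represents. So the sweeps of $M'$ alternate as Definition~\ref{def:instance} requires.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}lllll@{}}
\toprule
Sweep & Queries & Query & Its row, outside the copies & Exception\\
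\midrule
$S_1\downarrow$ & $v_r,\ldots,v_1$ & $v_i$ & $v_i,\ p_{i+1},\ v_{i+1}$ & \\
$S_2\uparrow$ & $u_1,\ldots,u_r$ & $u_i$ & $v_{i-1},\ p_i,\ q_i,\ u_i,\ v_i$ & $u_r$ has row $\{v_{r-1},u_r\}$\\
$S_3\downarrow$ & $u_r,\ldots,u_1$ & $u_i$ & $u_i,\ v_i,\ u_{i+1}$ & \\
$S_4\uparrow$ & $v_1,\ldots,v_r$ & $v_i$ & $v_{i-1},\ u_i,\ v_i$ & $v_1$ has row $\{v_1\}$\\
\midrule
$P\downarrow$ & $a_{r-1},\ldots,a_0$ & $a_{i-1}$ & $v_{i-1},\ a_{i-1},\ p_i,\ u_i,\ v_i$ & \\
$C(x)\uparrow$ & $x^{(1)},\ldots,x^{(r)},a_r$ & $x^{(i)}$ & $u_{i-1},\ v_{i-1},\ p_i,\ q_i,\ u_i$ & $a_r$ has row $\{u_r,a_r\}$\\
\bottomrule
\end{tabular}
\caption{The sweeps of phase~\eqref{eq:phase}, and their rows as proved in Lemma~\ref{lem:phase}. Here $1\le i\le r$, spacers with index $0$ or $r+1$ are omitted, and $p_1=q_1$, $u_r=v_r$.}
\label{tab:rows}
\end{table}

\paragraph{Profiles.}
We use three kinds of profiles of $M'$.
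\begin{itemize}
\item A profile is \emph{right-leaning} if there are $\sigma_1<\cdots<\sigma_r$ such that $p_i,q_i,v_i,a_i$ have height $\sigma_i$ for $1\le i\le r$, and all other keys are lower than $\sigma_1$.
\item It is \emph{left-leaning} if the reflected condition holds. That is, there are $\omega_1>\cdots>\omega_r$ such that $a_{i-1},p_i,u_i,v_i$ have height $\omega_i$, and all other keys are lower than $\omega_r$.
\item It is \emph{primed} if the following three conditions hold.
\begin{itemize}
\item[(i)] For $1\le i\le r$, we have $h(a_{i-1})<h(p_i)$ and $h(q_i)\le h(p_i)<h(u_i)$.
\item[(ii)] For $1\le i<r$, we have $h(a_i)<h(v_i)$, and no key to the left of $v_i$ is higher than $v_i$.
\item[(iii)] $h(a_r)\le h(u_r)$.
\end{itemize}
\end{itemize}
The initial profile of $M'$ is right-leaning. Each copy gets the initial profile of $M$, shifted to lie below all pivots and spacers. The reference algorithm is given in Lemma~\ref{lem:reference}.

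The two sides of a cell play different roles in phase~\eqref{eq:phase}. On the right, the passing sweeps keep refreshing $u_i$ and $v_i$, as in~\cite{LewLower}. On the left, once the turning sweeps are over, $q_i$ (for $i>1$) is touched only by the queries to $I_i$. It stays visible to them because they move towards it. The turning sweeps let the two sides trade roles from one phase to the next.

\subsection{Multiplicative Lower Bound for \emph{GF}}

We first determine the rows, then bound the cost of the reference algorithm, and finally solve the resulting recurrences.

\begin{lemma}
\label{lem:phase}
Suppose that phase~\eqref{eq:phase} starts from a right-leaning profile, and that every earlier query to a copy touched both its guards. Then the rows of the phase are those of Table~\ref{tab:rows}, together with the isolated row of each query to a copy. The phase ends with a left-leaning profile.
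\end{lemma}

\begin{proof}
We verify the rows in order. Each listed row of a query to $I_i$ contains $q_i$ and $u_i$, so Lemma~\ref{lem:guards} remains applicable throughout. In particular, a scan ignores every copy in which it does not start.

Two observations apply to every query of a sweep except the first. The preceding row is the set of highest keys, so the scan directed towards it touches its nearest key and nothing further. Also, the keys ahead of the preceding row still have the heights they had when the sweep began. We write $t^j_i$ for the time of the query with index $i$ in $S_j$. It decreases with $i$ for $j=1,3$ and increases with $i$ for $j=2,4$.

\emph{Sweep $S_1$.} The query $v_i$ starts with threshold $\sigma_i$, and nothing on its left is higher. For $i=r$ nothing on its right is higher either. For $i<r$ the right scan skips $a_i$ and touches $p_{i+1}$, of height $\sigma_{i+1}$. The next higher key is $v_{i+1}$, from the preceding row. After the sweep, $h(v_1)=t^1_1$ and $h(p_i)=h(v_i)=t^1_{i-1}$ for $i\ge2$. The other heights are unchanged.

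\emph{Sweep $S_2$.} For $i<r$ the query $u_i$ starts with a threshold below $\sigma_1$. On the right it touches $v_i$, and no key beyond $v_i$ is higher. On the left it touches $q_i$, of height $\sigma_i$. If $i>1$, it goes on to touch $p_i$, of height $t^1_{i-1}$, and then $v_{i-1}$. The last query $u_r=v_r$ starts with threshold $t^1_{r-1}=h(p_r)$, so the only other key it touches is $v_{r-1}$. After the sweep, $h(u_i)=t^2_i$ for all $i$. For $i<r$ we also have $h(p_i)=h(q_i)=t^2_i$ and $h(v_i)=t^2_{i+1}$.

\emph{Sweep $S_3$.} The query $u_i$ starts with threshold $t^2_i$, and nothing on its left is higher. For $i=r$ nothing on its right is higher either. For $i<r$ the right scan touches $v_i$, of height $t^2_{i+1}$. It skips $a_i,p_{i+1},q_{i+1}$ and ends at $u_{i+1}$. After the sweep, $h(u_1)=t^3_1$ and $h(v_i)=h(u_{i+1})=t^3_i$ for $i<r$.

\emph{Sweep $S_4$.} The key $v_1$ has maximum height, so it touches only itself. For $i>1$, no key to the right of $v_i$ is higher than $v_i$. The key $u_i$ is touched, either because $t^3_{i-1}>t^3_i$ or because $i=r$ and it is the query. The next higher key on the left is $v_{i-1}$.

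The profile is now primed. The four sweeps touched every $p_i$, $u_i$ and $v_i$, and no pivot. The keys $p_i$ and $q_i$ started at equal heights, and every row that contained $q_i$ also contained $p_i$. Every $u_i$ was touched in $S_3$, whereas no $p_i$ was touched after $S_2$. This gives (i) and (iii). For $i<r$ we have $h(v_i)=t^4_{i+1}$, and all later rows lie to the right of $v_i$. This gives (ii).

\emph{Sweep $P$, from a primed profile.} Consider the query $a_{i-1}$. If $i>1$, then by (ii) its left scan touches $v_{i-1}$ and nothing else. By (i) its right scan touches $p_i$ and then $u_i$, with nothing in between. If $i<r$, the scan ends at $v_i$, from the preceding row. If $i=r$, then $u_r=v_r$, and $a_r$ is skipped by (iii). The last touch of each of $a_{i-1},p_i,u_i,v_i$ in this sweep is at the query $a_{i-1}$, and no other keys are touched. So the resulting profile is left-leaning.

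\emph{Sweep $C(y_j)$, from a left-leaning profile.} Consider the query to $I_i$. The guard $u_i$ has height $\omega_i$, which is strictly above $I_i$, so it is touched. No key to its right is higher.

The guard $q_i$ is touched as well. If $j=1$, then $I_i$ has not been touched during this phase. Hence $h(q_i)\ge\sigma_i$ is strictly above $I_i$, and Lemma~\ref{lem:guards}(3a) applies. If $j>1$, then by the progress property of $M$ the key $y_j$ is smaller than all keys in the isolated row of $y_{j-1}$, and Lemma~\ref{lem:guards}(3b) applies.

For $i=1$ the left scan ends there, since $h(a_0)=h(q_1)=\omega_1$. For $i>1$ we have
\[
h(q_i)\;<\;h(p_i)=h(a_{i-1})=\omega_i\;<\;h(v_{i-1})=\omega_{i-1}\;<\;h(u_{i-1}),
\]
where the last inequality holds because $u_{i-1}$ belongs to the preceding row. So the scan touches $p_i$, $v_{i-1}$ and $u_{i-1}$. The final query $a_r$ touches itself and $u_r$.

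Let $\eta_1<\cdots<\eta_{r+1}$ be the times of this sweep. At its end, $h(p_i)=h(q_i)=\eta_i$, $h(u_i)=h(v_i)=\eta_{i+1}$ and $h(a_r)=\eta_{r+1}$. The keys of $I_i$ have height at most $\eta_i$, and the other pivots are lower than $\eta_1$. This profile is primed.

The last two steps now alternate until the phase ends with $P$.
\end{proof}

The reflected lemma holds for the phase of an ascending sweep. Its proof is the same, and uses the progress property for ascending sweeps to touch $u_i$. That phase takes a left-leaning profile to a right-leaning one. By induction, the lemma and its reflection describe all the rows when the sequence of $M'$ is repeated indefinitely. Table~\ref{tab:rows} then shows that $M'$ has the progress property.

\begin{lemma}
\label{lem:reference}
$M'$ has a reference algorithm as in Definition~\ref{def:instance}, with the following costs. A pivot sweep costs $2r$. A copy sweep costs $2r+1$, plus the costs of the reference algorithm of $M$ in the copies. Each query of a turning sweep costs at most $5$.
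\end{lemma}

\begin{proof}
Each cell forms a subtree. It consists of the current reference tree of $I_i$, with $q_i$ as the left child of its smallest key and $u_i$ as the right child of its largest key. Where they are separate keys, $p_i$ is the left child of $q_i$ and $v_i$ is the right child of $u_i$. Rotations inside $I_i$ preserve this description.

We arrange the pivots as in~\cite{LewLower}. In state $B_j$ the root is $a_j$, its left spine is $a_{j-1},\ldots,a_0$, and its right spine is $a_{j+1},\ldots,a_r$. Cell $i$ hangs from the deeper of $a_{i-1}$ and $a_i$. In state $B_i$, a search for $a_{i-1}$ or for a key of cell $i$ visits exactly the two pivots $a_i,a_{i-1}$. Rotating the edge between them gives $B_{i-1}$. Symmetrically, in state $B_{i-1}$, a search for $a_i$ or for a key of cell $i$ visits the same two pivots, and one rotation gives $B_i$.

We start in $B_r$. Every descending sweep consists of $r$ such steps from $B_r$ to $B_0$, and every ascending sweep of $r$ such steps from $B_0$ to $B_r$. A copy sweep has one further query, which is to the root. A query to a copy also performs the next step of that copy's reference algorithm. All rotations are on the search path, and the root is $a_0$ or $a_r$ at the required times. This gives the reference property and the first two costs.

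The turning sweeps of phase~\eqref{eq:phase} come just before a descending sweep of $M$. At that time the root of each copy is its largest key, by the reference property of $M$. So $u_i$ and $v_i$ have depth at most $2$ in their cell, and a query to either costs at most $2+3=5$. The reflected phase is symmetric, since the root of each copy is then its smallest key.
\end{proof}

Thus $M'$ is a sweeping instance, and we may define $M_{k+1}=(M_k)'$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $g_k$ be the average row size in a period of $M_k$, and let $c_k$ be the average cost of its reference algorithm. By the two lemmas and induction, these are the same in every period. Let $k\ge1$, and suppose that a period of $M_k$ has $\ell$ queries and $s$ sweeps. Every sweep has at least $r$ queries, so $rs\le\ell$.

A period of $M_{k+1}$ has $s$ phases. Each opens with four turning sweeps and a pivot sweep, which make $5r$ queries of total reference cost at most $22r$. The rest of the period consists of $\ell$ pairs, each made of a copy sweep and a pivot sweep. Its total length $\ell'=(2r+1)\ell+5rs$ therefore satisfies
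\[
(2r+1)\ell\le\ell'\le(2r+6)\ell .
\]

By Table~\ref{tab:rows}, a copy sweep makes $2+5(r-1)+2=5r-1$ touches outside the copies. A pivot sweep makes $4+5(r-2)+4=5r-2$ touches. Each of the $r$ copies runs one period of $M_k$. Ignoring the touches in the openings of the phases, we get
\[
g_{k+1}\ge\frac{r\ell g_k+(10r-3)\ell}{\ell'}\ge\frac{r g_k+10r-3}{2r+6}.
\]
By Lemma~\ref{lem:reference},
\[
c_{k+1}\le\frac{r\ell c_k+(4r+1)\ell+22rs}{\ell'}\le\frac{r c_k+4r+23}{2r+1}.
\]
Both right-hand sides are increasing affine maps with slope less than $\frac12$. Since $g_1\ge0$ and $c_1\le5$, comparing with their fixed points gives
\[
g_k\ge\frac{10r-3}{r+6}-\frac{10}{2^{k-1}},
\qquad
c_k\le\frac{4r+23}{r+1}+\frac{5}{2^{k-1}} .
\]

Choose $r$ and $k$ such that $g_k\ge10-\epsilon$ and $c_k\le4+\epsilon$. Let $W$ be the sequence of $M_k$, and take $T_0$ from Lemma~\ref{lem:rows}. Then $GF$ pays the row sizes, and $OPT$ pays at most $n$ more than the reference algorithm. This proves the two bounds.

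If $GF$ is $(\alpha,bm+o(m))$-competitive, letting $j\to\infty$ gives $10-\epsilon\le(4+\epsilon)\alpha+b$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\subsection{Additive Lower Bound for \emph{GF}}

In the previous construction about half of the queries stop at each level, so the average cost is bounded. For a large additive gap we send every query through all the levels. We use the four-query case of the pattern in~\cite[Section 4]{LewLower}. Unlike~\cite{LewLower}, we substitute at all four queried keys, and we compare with a static tree.

\begin{definition}
The instance $D_0$ has one key, which is queried forever. For $k\ge1$, the instance $D_k$ has four copies of $D_{k-1}$ and four \emph{separators}, in the order
\[
I_1<b_1<I_2<b_2<b_3<I_3<b_4<I_4 .
\]
Its infinite sequence visits $I_2,I_4,I_3,I_1$ cyclically, and each visit issues the next query of that copy. Initially $h(b_1)=h(b_2)=h(b_3)>h(b_4)$, and the profiles of the copies are shifted below $h(b_4)$.
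\end{definition}

The number of keys satisfies $n_0=1$ and $n_k=4n_{k-1}+4$, so $n_k=(7\cdot4^k-4)/3$.

\begin{lemma}
\label{lem:deep}
The first $m$ rows of $D_k$ have total size at least $m(1+\frac52k)-\frac16\cdot4^k$. There is a static tree that serves every query of $D_k$ at cost $1+2k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$ we claim that every cycle touches the separators as follows.
\[
\begin{array}{c|c|c}
\text{copy visited}&\text{heights before the visit}&\text{separators touched}\\\hline
I_2& h(b_4)<h(b_1)=h(b_2)=h(b_3)& b_1,b_2\\
I_4& h(b_4)<h(b_3)<h(b_1)=h(b_2)& b_2,b_3,b_4\\
I_3& h(b_1)<h(b_2)=h(b_3)=h(b_4)& b_3,b_4\\
I_1& h(b_1)<h(b_2)<h(b_3)=h(b_4)& b_1,b_2,b_3
\end{array}
\]
We use induction on time. The guards of a copy are strictly above it initially. According to the table, each guard is touched again between any two consecutive visits to that copy. So Lemma~\ref{lem:guards}(3a) applies at every visit, and the scans beyond the guards depend only on the separators. Each line of the table then gives the listed touches and the heights in the next line, cyclically.

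Each copy therefore behaves as in its isolated run, and the visits touch $2$ and $3$ separators alternately. At recursion depth $d$, for $0\le d<k$, there are $4^d$ instances, which together receive all $m$ queries. An instance that receives $j$ queries touches its own separators $2j+\lfloor j/2\rfloor\ge\frac52j-\frac12$ times. Summing over the instances, and adding one touch per query for the queried key, gives the first claim.

In the static tree, $b_2$ is the root and $b_1,b_4$ are its children. Below them hang the static trees of the four copies. The key $b_3$ is never queried, and we attach it as the left child of the smallest key of $I_3$. Each search passes exactly two separators per level.
\end{proof}

The matching upper bound is due to Fox~\cite{Fox}. Appendix~\ref{app:proofs} gives a short proof that covers an arbitrary initial tree.

\begin{lemma}
\label{lem:upper}
For all $T_0$ and $X\in[n]^m$, we have $\cost(GF,X,T_0)\le m\left(1+\frac72\lg(n+1)\right)+\frac12n\lg n$.
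\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $k$ be the largest integer with $n_k\le n$. Then $4^k\le n<\frac{28}{3}\cdot4^k$. Add $n-n_k$ keys to the right of $D_k$, lower than all the others. They are never touched, and in the static tree they hang below the largest key of $D_k$.

Let $X$ be the first $m$ queries, and take $T_0$ from Lemma~\ref{lem:rows}. By Lemma~\ref{lem:deep}, $OPT$ pays at most $m(1+2k)+n$. Since $m\ge n$, the gap is at least
\[
\frac{mk}{2}-\frac{4^k}{6}-n\;\ge\; m\left(\frac k2-\frac76\right)\;\ge\; m\left(\frac{\lg n}{4}-\frac{\lg(28/3)}{4}-\frac76\right)\;\ge\; m\left(\frac{\lg n}{4}-2\right).
\]
The converse follows from Lemma~\ref{lem:upper}.
\end{proof}

\begin{corollary}
\label{cor:tradeoff}
If $GF$ is $(\alpha,\,\gamma(n)m+f(n))$-competitive, where $\gamma(n)=o(\lg n)$ and $f$ is arbitrary, then $\alpha\ge\frac54$.
\end{corollary}

\begin{proof}
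Apply the guarantee to $D_k$ and let $m\to\infty$. By Lemma~\ref{lem:deep}, $1+\frac52k\le\alpha(1+2k)+\gamma(n_k)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\section{Conclusions and Open Questions}

We showed that the competitive ratio of $GF$ is at least $\frac52$, and that its worst-case additive gap is $\Theta(m\log n)$ for $m\ge n$. The order of the additive gap is now settled, but the ratio is not. It lies between $\frac52$ and the $O(\log\log n)$ bound of~\cite{LewUpper}, and our results neither prove nor refute that $GF$ is dynamically optimal.

Our gain over $\frac94$ comes from coordinating two consecutive levels of the recursion. Apart from boundary and turning queries, each level charges $GF$ five units per query and the reference algorithm two. Deeper recursion of the same pattern therefore cannot improve the comparison. It would be interesting to know whether coordinating many levels at once gives a ratio that grows with their number.

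Two narrower questions also remain. Lewenstein~\cite{LewLower} showed that deleting queries, or reversing the sequence, can increase the cost of $GF$ by a factor close to $\frac94$. We have not extended these two results to $\frac52$. We also do not know the best constant in Corollary~\ref{cor:tradeoff}.

\appendix
\section{Appendix: Deferred Proofs and Discussions}

\subsection{Starting from an Arbitrary Tree}
\label{app:initial}

Sadeh and Kaplan~\cite[updated version, Appendix A.1]{SK} prove the following. For every BST $T$ on $n$ keys there is a sequence $S(T)$ of at most $\frac32n(n-1)$ queries after which $GF$ holds $T$, whatever its initial tree and whatever queries follow.

Let $T$ be the initial tree used in one of our theorems, and prepend $S(T)$ to the sequence. The offline algorithm can imitate $GF$ on this prefix. For fixed $n$ the prefix has bounded cost, so the lower bounds on $\alpha$ in Theorem~\ref{thm:mult} and Corollary~\ref{cor:tradeoff} hold from every initial tree. If the total length is $m\ge3n^2$, the prefix takes at most half of the sequence. The gap in Theorem~\ref{thm:add} is then $\Omega(m\log n)$ from every initial tree.

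\subsection{Omitted Proofs}
\label{app:proofs}

Both proofs use neighborhoods, as in Fox's analysis~\cite{Fox}. The \emph{neighborhood} $N(z)$ is the largest interval containing $z$ in which $z$ is the unique highest key. A query $x$ touches $z$ exactly when $x\in N(z)$. Let $\nxt(z)$ be the time of the next query in $N(z)$, or $\infty$ if there is none.

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
We maintain two invariants.
\begin{itemize}
\item[(A)] The subtree of every key $z$ contains $N(z)$.
\item[(B)] The value of $\nxt$ never decreases from parent to child.
\end{itemize}
To build $T_0$, choose as the root a highest key, breaking ties by smallest $\nxt$, and recurse on both sides. The subtree of $z$ is an interval delimited by ancestors of $z$ or by the ends of the key range. The ancestors are at least as high as $z$, which gives (A).

Let $y$ be a child of $z$. If $h(y)=h(z)$, then (B) follows from the tie-breaking. Otherwise the subtree of $y$ is adjacent to $z$ and entirely lower than $z$. Hence $N(y)\subseteq N(z)$, which again gives (B). Truncating the sequence replaces all values of $\nxt$ beyond its end by $\infty$, and this preserves (B).

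Now consider the query $x$ at time $t$. By (A), every key in its row is on its search path. Since $\nxt(x)=t$, (B) implies that every key on the path has $\nxt$ equal to $t$, and so belongs to the row. Thus the path and the row are the same set $z_1<\cdots<z_k$.

After the query, $N(z_i)$ consists of the keys in $(z_{i-1},z_{i+1})$. So $\nxt(z_i)$ is the priority $\tau(z_i)$ of Definition~\ref{def:gf}. A key off the path keeps its subtree. It also keeps its neighborhood, since no height in that neighborhood changed and the keys delimiting it can only have risen.

In the new tree all ancestors of $z_i$ belong to the row, so (A) holds for $z_i$. The rule of $GF$ gives (B) on the edges between path keys. Finally, a hanging subtree attached to $z_i$ lies inside $N(z_i)$, which gives (B) on its attaching edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let the initial height of each key be minus its depth in $T_0$. Then each neighborhood equals the corresponding subtree, so (A) and (B) hold. By the preceding proof, the search paths of $GF$ are the rows.

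Let $\Phi=\sum_z\lg|N(z)|$, so that $0\le\Phi\le n\lg n$. Consider a row $z_1<\cdots<z_k$ with query $z_j$. Set $z_{k+1}=n+1$, and let $\delta_i=z_i-z_j+1$ for $i\ge j$. For $j<i\le k$ the old neighborhood of $z_i$ contains $z_j$, so its size is at least $\delta_i$. The new size is at most $\delta_{i+1}-\delta_{i-1}\le\delta_{i+1}^2/(4\delta_{i-1})$. These keys therefore change $\Phi$ by at most
\[
\sum_{i=j+1}^{k}\left(2\lg\delta_{i+1}-\lg\delta_i-\lg\delta_{i-1}-2\right)\le3\lg(n+1)-2(k-j).
\]
Symmetrically, the keys to the left of $z_j$ contribute at most $3\lg(n+1)-2(j-1)$. The key $z_j$ contributes at most $\lg n$. Hence $k\le1+\frac72\lg(n+1)-\frac12\Delta\Phi$, and summing over the queries proves the lemma.
\end{proof}

\end{document}
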